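\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{\bf Theorem A}
\newtheorem*{thmB}{\bf Theorem B}
\newtheorem*{corC}{\bf Corollary C}
\newtheorem*{corD}{\bf Corollary D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Real}{\mathbb R}
\newcommand{\Cpx}{\mathbb C}
\newcommand{\Qua}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\sph}{\mathbb S}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\gH}{\mathsf H}
\newcommand{\gL}{\mathsf L}
\newcommand{\gO}{\mathsf O}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bh}{\bar{\mathfrak h}}
\newcommand{\fk}{\mathfrak k}
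\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\lsu}{\mathfrak{su}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{S}}

\begin{document}

\title[Cohomogeneity one manifolds in high dimensions]
{Non-negatively curved cohomogeneity one manifolds in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider primitive cohomogeneity one manifolds whose principal isotropy representation has at
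most $s$ irreducible summands. For every $s$ we show that, in all sufficiently high dimensions, an
invariant metric of non-negative sectional curvature forces the manifold to be of classical type:
the simple group that is transitive on the larger normal sphere enters the acting group only
through its standard representation. For every $\eps>0$ and all large $n$, we also classify the
primitive non-negatively curved cohomogeneity one $n$-manifolds whose singular orbits have odd
codimension at least $n^\eps$. They are spheres, real Grassmannians, Stiefel manifolds and spin
groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Besides quotients of compact Lie groups, the main source of closed manifolds with non-negative
sectional curvature is the gluing of two homogeneous disk bundles. J. Cheeger used it for the
connected sum of two rank one symmetric spaces \cite{Ch}. K. Grove and W. Ziller proved that a
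\emph{cohomogeneity one} manifold, i.e., one with a compact group action whose orbit space is one
dimensional, has an invariant metric of non-negative curvature if its singular orbits have
codimension two \cite{GZ1}. In higher codimension this is false. The first counterexamples, among
them the Kervaire spheres, are due to K. Grove, L. Verdiani, B. Wilking and W. Ziller \cite{GVWZ}.
Ziller then asked which cohomogeneity one manifolds carry such a metric \cite{Zi}.

More obstructions were found by C. He \cite{He2} and by Verdiani and Ziller \cite{VZ1,VZ2}. Each of
them concerns a family of actions that is written down in advance. In the other direction, one can
classify a class of actions first and study its curvature afterwards, as C. Hoelscher did in
dimensions up to seven \cite{Ho}. The recent constructions of positive curvature on exotic spheres,
see for example \cite{HLY,CDNZ}, do not answer the question, since those metrics are not of
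cohomogeneity one.

Let a compact connected Lie group $\G$ act with cohomogeneity one on a compact simply connected
manifold $M$. The action is described by its group diagram $\gH\subset\set{\K^-,\K^+}\subset\G$,
where $\K^\pm/\gH=\sph^{l_\pm-1}$ and $l_-\ge l_+$ are the codimensions of the singular orbits. It is
\emph{primitive} if there is no equivariant map $M\to\G/\gL$ with $\gL$ a proper closed subgroup.
Every $M$ is a bundle over a homogeneous space with primitive fiber. Let $s$ be the number of
irreducible summands of $\fg/\fh$ under the identity component $\gH_0$. It measures the size of the
family of invariant metrics. He classified the manifolds with $s\le3$ in \cite{He1}. The primitive
ones are symmetric spaces, so there is no obstruction. The Kervaire spheres have $s=4$.

In this paper we treat all values of $s$. If $l_\pm>16$, then $\fk^\pm$ has a simple ideal
$\fa^\pm$, of the form $\lso(p+1)$, $\lsu(p+1)$ or $\lsp(p+1)$, which is transitive on
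$\sph^{l_\pm-1}$.

\begin{defn}
The manifold $M$ is of \emph{classical type} if $l_->16$ and the following holds for every simple
ideal $\fl$ of $\fg$ to which $\fa^-$ projects non-trivially. The algebra $\fl$ is classical, and its
defining representation restricts to $\fa^-$ as a sum of copies of the standard representation, its
dual and the trivial representation.
\end{defn}

Our main result is

\begin{thmA}
For every $s$ there is a number $n(s)$ with the following property. Let $M$ be a compact simply
connected primitive cohomogeneity one manifold with at most $s$ isotropy summands and
$\dim M\ge n(s)$. If $M$ has an invariant metric of non-negative sectional curvature, then it is of
classical type.
\end{thmA}

Nothing is assumed about the group $\G$, the embeddings of $\K^\pm$, or the smaller codimension. For
orthogonal slice representations we obtain a complete answer, and the bound on $s$ can be replaced
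by a bound on the dimension.

\begin{thmB}
For every $d$ there is a number $l(d)$ with the following property. Let $M$ be a compact simply
connected primitive cohomogeneity one manifold such that $\K^\pm$ act on the slices through
$\SO(l_\pm)$ and $l_+\ge l(d)$. Assume that $s\le d$ or $\dim M\le l_+^{\,d}$. Then $M$ has an
invariant metric of non-negative sectional curvature if and only if it is equivariantly
diffeomorphic to one of the manifolds in Table \ref{table}.
\end{thmB}

\begin{table}[h]
\begin{tabular}{|c|l|l|l|}
\hline
 & $M$ & $\G$ & $\gH$\\ \hline\hline
1 & $\sph^{p+1}$ & $\SO(p+1)$ & $\SO(p)$\\ \hline
2 & $\Spin(p+2)$ & $\SO(p+1)\times\SO(p+1)$ & $\SO(p)$\\ \hline
3 & $\sph^{p+q+1}$ & $\SO(p+1)\times\SO(q+1)$ & $\SO(p)\SO(q)$\\ \hline
4 & $\SO(p+q+2)/\SO(p+1)\SO(q+1)$ & $\SO(p+q+1)$ & $\SO(p)\SO(q)$\\ \hline
5 & $\SO(p+q+2)/\SO(q+1)$ & $\SO(p+q+1)\times\SO(p+1)$ & $\SO(p)\SO(q)$\\ \hline
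6 & $\Spin(p+q+2)$ & $\SO(p+q+1)\times\SO(p+1)\SO(q+1)$ & $\SO(p)\SO(q)$\\ \hline
\end{tabular}
\smallskip
\caption{The actions are linear or by left and right translations. Groups are given up to finite
coverings and automorphisms, and $p$, $q$ may be in either order.}\label{table}
\end{table}

The assumption on the slices is automatic in large odd codimension, and we get

\begin{corC}
Let $\eps>0$ and let $n$ be sufficiently large. A compact simply connected primitive cohomogeneity
one $n$-manifold whose singular orbits have odd codimensions at least $n^\eps$ has an invariant metric
of non-negative sectional curvature if and only if it appears in Table \ref{table}.
\end{corC}

Many manifolds are excluded by these results. For example, let $p$ be even and let $R_k$ be the
space of harmonic polynomials of degree $k\ge2$ on $\Real^{p+1}$. Under $\SO(p)$ it splits as
$\mathcal H_0\oplus\dots\oplus\mathcal H_k$, the harmonic polynomials on $\Real^p$. Let $\tau$ act on
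$\mathcal H_j$ by a sign $\tau_j$, and let $M_{k,\tau,p}$ be the simply connected manifold defined by
\[
\SO(p)\subset\set{\SO(p+1),\ \tau\,\SO(p+1)\,\tau}\subset\SO(R_k),
\]
lifted to connected subgroups of the spin group. It consists of two copies of one disk bundle. For
the four choices $\tau_j=\pm1$ and $\tau_j=\pm(-1)^j$ it is a double and hence non-negatively curved.

\begin{corD}
For each $k$ and each of the other $2^{k+1}-4$ choices of $\tau$, the manifold $M_{k,\tau,p}$ has no
invariant metric of non-negative sectional curvature if $p$ is large.
\end{corD}

These results do not settle Ziller's question in full. Classical type is a necessary condition and
not a sufficient one, as the Kervaire spheres show. We do not estimate $n(s)$ and $l(d)$, and we do
not know whether $l(d)$ can be chosen independently of $d$.

The idea of the proof is as follows. Suppose that $M$ is non-negatively curved and not of classical
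type. We show that the inverse of the metric on the orbits is a constant multiple of a bi-invariant
one outside a small subspace. The curvature condition then forces this subspace to generate a proper
subalgebra of fixed conjugacy class as the orbit moves. At the two ends this subalgebra is
normalized by $\K^-$ and by $\K^+$, which contradicts primitivity.

As in \cite{GVWZ,He2}, the starting point is Wilking's splitting theorem for Jacobi fields
\cite{Wi}. Planes dual to commuting vectors were used to test homogeneous metrics by J. Huizenga,
K. Tapp and L. Schwachh\"ofer \cite{HT,ST2}, and Lemma \ref{curv} is a version of their formulas.
Commuting vectors also give the obstructions to normal homogeneous collars in \cite{ST1}. We produce
them by a dilation, a device that is familiar from operator theory.

Section \ref{secprelim} contains the preliminaries. In Section \ref{secreduction} we state the main
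technical result, Theorem \ref{main}, and pass to a simple factor of $\G$. The metric on the summands
of high degree is determined in Section \ref{sechigh}, and the subalgebras are constructed in Section
\ref{seccommuting}. Theorem A is proved in Section \ref{secA}, and Theorem B and the corollaries in
Section \ref{secB}.

\section{Preliminaries}\label{secprelim}

We collect here what is needed about group diagrams, invariant metrics and tensor representations.
General references are \cite{GWZ} and \cite{We}.

The action of $\G$ is always almost effective. An invariant metric and a minimal geodesic
$c:[0,L]\to M$ between the singular orbits determine the diagram, with $\K^-=\G_{c(0)}$ and
$\K^+=\G_{c(L)}$. Fix a bi-invariant inner product on $\fg$ and write
$\fg=\fh\oplus\fn$ and $\fk^\pm=\fh\oplus\fp^\pm$ orthogonally. Since $M$ is simply connected,
$l_\pm\ge2$, and so $\K^\pm$ is generated by $\gH$ and $\exp\fp^\pm$. If $l_\pm\ge3$, all three
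isotropy groups are connected. Replacing $\K^+$ by $a\K^+a^{-1}$ with $a\in N(\gH)_0$ does not change
the $\G$-manifold. The \emph{length} of a module is its number of irreducible summands.

\begin{lem}\label{prim}
Suppose that $M$ is primitive.
\begin{enumerate}
\item If $a\in N(\gH)_0$, then $\K^-$ and $a\K^+a^{-1}$ lie in no proper closed subgroup. In
particular, a subspace of $\fg$ which is invariant under $\K^-$ and $\K^+$ is an ideal.
\item The action of $\fh$ on $\fp^-\oplus\fp^+$ is faithful, and $\fh$ has length at most $4$ as an
$\gH_0$-module.
\item $\dim M\le 1+s+\sum_{k=1}^s(l_-+l_+)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If both groups lie in $\gL$, the projections of the two disk bundles to $\G/\gL$ fit together.

(2) The kernel is invariant under $\K^\pm$, so it is an ideal of $\fg$ contained in $\fh$, and hence
zero. The isotropy algebra of an effective transitive action on a sphere has length at most two.

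(3) Let $W_k$ be spanned by $\fh$ and the brackets of at most $k$ elements of $\fp^-+\fp^+$. These
spaces are $\gH$-invariant, and the sequence is constant as soon as two consecutive terms agree. So
$W_s$ is a subalgebra containing $\fk^\pm$. By (1) it contains every simple ideal of $\fg$. Thus
$\fg/W_s$ is a trivial module, of dimension at most $s$.
\end{proof}

If $l_\pm>16$, the slice is $\FF^{p+1}$ with $\FF=\Real$, $\Cpx$ or $\Qua$, and
$\fk^\pm=\fa^\pm+\fh$. The algebra $\fb^\pm=\fa^\pm\cap\fh$ is a simple ideal of $\fh$, equal to
$\lso(p)$, $\lsu(p)$ or $\lsp(p)$. As a $\fb^\pm$-module, $\fp^\pm=\FF^p\oplus\operatorname{Im}\FF$. We
denote the first summand by $\fp^\pm_1$. It generates $\fa^\pm$. All this follows from the
classification of transitive actions on spheres.

An invariant metric has the form $dt^2+\ip{P_t\,\cdot\,,\cdot}$ along $c$, where $P_t$ is an
$\gH$-equivariant symmetric operator on $\fn$. The Killing fields along $c$ form a family of normal
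Jacobi fields to which the next result applies.

\begin{thm}[{\cite[Corollary 10]{Wi}}]\label{wilking}
Let $\Lambda$ be an $(n-1)$-dimensional family of normal Jacobi fields with self-adjoint Riccati
operator along a geodesic $\Real\to M^n$ in a non-negatively curved manifold. Then $\Lambda$ is the
direct sum of its parallel fields and the span of those fields which vanish somewhere.
\end{thm}

We write $\Phi(x,y)=\ip{\Phi x,y}$ for a symmetric operator $\Phi$, and a dot for $d/dt$.

\begin{lem}\label{curv}
Write $P_t^{-1}=\lambda+\Phi_t$ with $\lambda$ constant, and extend $\Phi=\Phi_t$ by zero on $\fh$.
For commuting $\xi,\eta\in\fn$ put
\begin{gather*}
\sigma=[\xi,\Phi\eta]+[\Phi\xi,\eta],\qquad \chi=[\xi,\Phi\eta]-[\Phi\xi,\eta],\qquad
\omega=[\Phi\xi,\Phi\eta],\\
\beta_\xi=[\Phi\xi,\xi],\qquad \beta_\eta=[\Phi\eta,\eta],\qquad \rho=\omega_\fn-\Phi\sigma .
\end{gather*}
Then the unnormalized sectional curvature of $P^{-1}\xi\wedge P^{-1}\eta$ is
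\begin{equation}\label{kappa}
\begin{split}
\kappa={}&\tfrac34\lambda|\sigma_\fh|^2+\tfrac12\ip{\sigma,\omega}-\tfrac32\ip{\sigma_\fn,\omega}
+\tfrac34\Phi(\sigma,\sigma)+\tfrac14\Phi(\chi,\chi)-\Phi(\beta_\xi,\beta_\eta)\\
&-\tfrac34\ip{P\rho,\rho}-\tfrac14\bigl(\dot\Phi(\xi,\xi)\dot\Phi(\eta,\eta)-\dot\Phi(\xi,\eta)^2\bigr).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $B(X,Y)=\frac12([X,PY]-[PX,Y])\in\fn$. By \cite[Section 1]{GZ2} the curvature of $X\wedge Y$ is
\begin{multline*}
\tfrac12\ip{[PX,Y]+[X,PY],[X,Y]}-\tfrac34P([X,Y]_\fn,[X,Y]_\fn)+P^{-1}(B(X,Y),B(X,Y))\\
-P^{-1}(B(X,X),B(Y,Y))+\tfrac14\dot P(X,Y)^2-\tfrac14\dot P(X,X)\dot P(Y,Y).
\end{multline*}
For $X=P^{-1}\xi$ and $Y=P^{-1}\eta$ we have $[PX,Y]+[X,PY]=\sigma$ and
$[X,Y]=\lambda\sigma+\omega$, so that $[X,Y]_\fn=P^{-1}\sigma_\fn+\rho$. Moreover $B(X,Y)=-\chi/2$,
$B(X,X)=\beta_\xi$, $B(Y,Y)=\beta_\eta$ and $\dot P(X,Y)=-\dot\Phi(\xi,\eta)$. Since $\ad\xi$ and
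$\ad\eta$ commute, $4\ip{\beta_\xi,\beta_\eta}=|\chi|^2-|\sigma|^2$. Substitution gives
\eqref{kappa}.
\end{proof}

Finally we fix some language for tensors. Let $\Gamma=\gO(p)\times\gO(q)$, where $q=0$ is allowed,
and let $\gamma$ be its Lie algebra. Let $e_i$ be the standard basis of $\Real^p\oplus\Real^q$. The
\emph{color} of the index $i$ is the summand that contains $e_i$. A \emph{tensor module} is a real
$\gamma$-module whose irreducible summands occur in tensor powers of $\Real^p\oplus\Real^q$. The
\emph{degree} of a summand is the least such power, and the degree of the module is the largest
degree of a summand.

All degrees below are small compared with $p$, and with $q$ if $q\ne0$. In this range an irreducible
module of degree $k$ is a space of traceless $k$-tensors, so $\Gamma$ acts on it. The invariant
multilinear forms on copies of $\Real^p$ and $\Real^q$ are linear combinations of products of inner
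products, one product for each pairing of the arguments. Consequently every $\gamma$-equivariant
multilinear map of tensor modules is $\Gamma$-equivariant. The rules for tensor products and for
branching do not depend on $p$ and $q$.

For a set $I$ of indices, let $\Gamma_I\subset\Gamma$ fix the $e_i$ with $i\in I$, and let $\gO(I)$ fix
those with $i\notin I$. A vector is \emph{supported on $I$} if it is fixed by $\Gamma_I$. It is
\emph{homogeneous} if it is even or odd under each sign change $e_i\mapsto-e_i$, and its
\emph{parity} is then the set of indices in which it is odd. If $X$ is a tensor module, $X[J]$
denotes the space of vectors that are odd in every $j\in J$. The description by tensors gives:
\begin{enumerate}
\item[(T1)] In a module of degree at most $k$, every parity has at most $k$ elements, and a vector
whose parity has $k$ elements is supported on its parity. If $k=2$, every vector of non-empty parity
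is supported on its parity.
\item[(T2)] An irreducible module of degree $k$ contains a non-zero vector whose parity has $k$
elements. Such a vector is the value of an equivariant $k$-linear map on distinct basis vectors.
\end{enumerate}

\section{Reduction to a simple factor}\label{secreduction}

Both theorems will follow from

\begin{thm}\label{main}
For every $d$ there is a number $l_0(d)$ with the following property. Suppose that $M$ is primitive,
has an invariant metric of non-negative curvature, and $l_-\ge l_0(d)$. Let $\fl$ be a simple ideal of
$\fg$ which has length at most $d$ as an $\gH_0$-module and to which $\fa^-$ projects non-trivially.
Then $\fl$ is classical, and its defining representation $R$ restricts to $\fa^-$ as a sum of
standard, dual standard and trivial representations.

If also $l_+\ge l_0(d)$, the same statement holds with $\fa^+$ in place of $\fa^-$. If in addition
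$\fb^-\ne\fb^+$, then no irreducible $(\fb^-\oplus\fb^+)$-summand of $R$ is non-trivial for both
factors.
\end{thm}

The proof has four steps.

\textsc{Step 1:} The module $R$ is a tensor module of bounded degree $\delta$, see Lemma
\ref{bounded}. We have to exclude $\delta\ge2$.

\textsc{Step 2:} If $\delta\ge2$, the inverse metric is a constant scalar on all summands of $\fl$ of
degree at least three, see Proposition \ref{scalar}.

\textsc{Step 3:} The summands of degree one on which it deviates from this scalar generate a proper
subalgebra $\fq_t$, see Proposition \ref{subalgebra}.

\textsc{Step 4:} The $\fq_t$ are conjugate under the centralizer of $\gH$, and their limits are
normalized by $\K^\pm$, see Section \ref{secA}.

\smallskip

We distinguish two cases, according to a threshold $l_1=l_1(d)$.

\textsc{Case I:} $l_+\ge l_1$. If $\fb^-\ne\fb^+$, let
$\gamma=\lso(p)\oplus\lso(q)\subset\fb^-\oplus\fb^+$ consist of the real matrices. If $\fb^-=\fb^+$,
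let $\gamma=\lso(p)\subset\fb^-$ and $q=0$. This case is symmetric in the two ends.

\textsc{Case II:} $l_+<l_1$. Let $\gamma=\lso(p)\subset\fb^-$ and $q=0$. For large $p$ the algebra
$\fb^-$ acts trivially on $\fp^+$.

A quantity is called \emph{bounded} if it has an upper bound that depends only on $d$ in Case I, and
only on $d$ and $l_1$ in Case II. The proof will only require that $p$, and $q$ if $q\ne0$, exceed
some bounded number. So we first choose $l_1$ large enough for Case I and then $l_0\ge l_1$ large enough
for Case II. All index sets below have bounded size. In particular we can always choose
\emph{new} indices of a given color, i.e., indices that have not been used so far.

By Lemma \ref{prim}(2), the only simple ideals of $\fh$ of large dimension are $\fb^\pm$ in Case I
and $\fb^-$ in Case II, so $N(\gH)$ permutes them. As $\gamma$-modules, $\fp^\pm$ have degree at most
one, and $\fh$ has only summands of degree $0$ and $2$.

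Let $\bh$ be the projection of $\fh$ to $\fl$, and let $\fm=\fl\cap\fn$, so that $\fl=\bh\oplus\fm$.
Define $V\subset\fl$ as the projection of $\fp_1^-+\fp_1^+$ in Case I, and as the span of the
$\Ad\K^+$-orbit of the projection of $\fp_1^-$ in Case II. It is $\gH$-invariant, and all its
$\gamma$-summands have degree one. Thus $V$ is the sum of the spaces $V_i$ of vectors with parity
$\set i$.

The algebra generated by $V$ is non-zero and invariant under $\K^\pm$, so it is $\fl$ by Lemma
\ref{prim}(1). The brackets of at most $k$ elements of $V$ span an $\gH_0$-module. Hence
\begin{equation}\label{words}
\text{$\fl$ is spanned by brackets of at most $d$ elements of $V$.}
\end{equation}
The same holds with the projection of $\fp^-+\fp^+$ in place of $V$. It follows that $\fl$ is a tensor
module of degree at most $d$ and of bounded length. Its \emph{odd part}, the sum of the summands of
odd degree, is spanned by brackets of an odd number of elements of $V$. So it is $\gH$-invariant.

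Since $\fl$ contains an orthogonal algebra of large rank, it is classical. Its defining
representation $R$ is a Hermitian vector space over $\KK=\Real$, $\Cpx$ or $\Qua$, and $\fl$ consists
of the skew-Hermitian operators, which are required to be traceless if $\KK=\Cpx$.

\begin{lem}\label{bounded}
$R$ is a tensor module of bounded degree $\delta$ and bounded length.
\end{lem}

\begin{proof}
Let $\nu\ne0$ be a $\gamma$-weight of $R$, and let $|\nu|$ be the sum of the absolute values of its
coordinates. Work in the factor of $\gamma$ that contributes more to $|\nu|$. If at most half of the
coordinates there are non-zero, move them to other places. Otherwise change the signs of the largest
ones, using an even number that is about half of the rank. In both cases we get a Weyl conjugate
$\nu'\ne\pm\nu$ with $|\nu-\nu'|\ge|\nu|/4$. Since $\nu-\nu'$ is a weight of $\fl$, we have
$|\nu|\le4d$. This excludes half-integral weights and bounds the degree.

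Let $I$ contain $\delta$ indices of each color. Every summand of $R$ has a non-zero $\Gamma_I$-fixed
vector. The traceless skew-Hermitian operators on $R^{\Gamma_I}$ lie in $\fl^{\Gamma_I}$, whose
dimension is bounded.
\end{proof}

If $\delta=1$, then Theorem \ref{main} follows. Indeed, the highest weight shows that an irreducible
representation of $\fa^\pm$ which has degree at most one under the real subalgebra of $\fb^\pm$ is
trivial, standard or dual to the standard one. \emph{Until the end of the proof we assume that
$\delta\ge2$.}

Divide the union of the principal orbits by the connected normal subgroup of $\G$ complementary to
$\fl$. The quotient has non-negative curvature by O'Neill's formula. Its orbits have tangent space
$\fm$, and their inverse metric $\Psi_t$ is the compression of $P_t^{-1}$ to $\fm$. We will apply
Lemma \ref{curv} to this quotient, with $\fl,\bh,\fm$ in place of $\fg,\fh,\fn$. Note that $\Psi_t$
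commutes with $\gH$ and $\Gamma$. Let $\fl(I)$ be the subalgebra generated by the $V_i$ with $i\in I$.

\begin{lem}\label{commute}
\begin{enumerate}
\item On the summands of degree at least two, $\Psi=\Psi_t$ is independent of $t$.
\item If $|J|\ge2$ and $I\cap J=\emptyset$, then $\ad\fl(I)$ preserves $\fm[J]$ and commutes with
$\Psi$ on this space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $c$ to $\Real$. The singular isotropy algebras along $c$ are conjugate to $\fk^\pm$ by
elements of $N(\gH)$. So the Killing fields that vanish somewhere on $c$ span a $\gamma$-module of
degree at most one. By Theorem \ref{wilking}, all other isotypic components of $\fn$ consist of
parallel fields, and $P_t$ is constant on them for $0\le t\le L$.

(2) Let $x\in V_i$ with $i\in I$. We have $[x,\bh[J]]\subset V[J]=0$, so the skew operator $\ad x$
preserves $\fm[J]$. This space has only components of degree at least two, and hence it is orthogonal
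to $\fk^\pm$. The inverse metrics of the two singular orbits are $\K^\pm$-invariant forms on
$(\fk^\pm)^\perp$, and by (1) both restrict to $\Psi$ on $\fm[J]$. This proves the claim if $x$ is the
projection of an element of $\fp_1^\pm$. In Case II we also have to conjugate such elements by
$\exp\fp^+$. But $\exp\fp^+$ commutes with $\Gamma$, so it preserves
$\fm[J]=\fl[J]\cap(\fk^+)^\perp$ and the form $\Psi$ on it.
\end{proof}

\section{The metric on summands of degree at least three}\label{sechigh}

A \emph{top vector} is a homogeneous vector $v\in R$ whose parity $J$ has $\delta$ elements. By (T1)
it is supported on $J$, and
\begin{equation}\label{kill}
xv=0\quad\text{if $x\in\fl$ has non-empty parity disjoint from $J$.}
\end{equation}
For orthogonal $\vp,\psi\in R$ let $\vp\wedge\psi=\vp\psi^*-\psi\vp^*\in\fl$. Then
$[x,\vp\wedge\psi]=x\vp\wedge\psi+\vp\wedge x\psi$.

Let $R(I)$ be the smallest subspace of $R$ that contains the top vectors with parity in $I$ and is
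invariant under $\gO(I)$ and the $V_i$, $i\in I$. It is a $\KK$-subspace, and its vectors are
supported on $I$. Since $R$ is irreducible under $\fl$ and has bounded length under $\Gamma$, it is
spanned by the vectors
\begin{equation}\label{span}
x_1\cdots x_m\,gv,\qquad x_j\in V,\quad g\in\Gamma,\quad v\text{ a top vector},\quad m\text{ bounded}.
\end{equation}
We may take each $x_j$ to be a value of an equivariant linear map from $\Real^p$ or $\Real^q$ to $V$.
Then a vector \eqref{span} involves only a bounded number of vectors of $\Real^p\oplus\Real^q$. Say
that $I\supset I_0$ is a \emph{large extension} of $I_0$ if $I\setminus I_0$ contains sufficiently many
indices of each color. A bounded number will always suffice. For a large extension,
\begin{equation}\label{conj}
\text{the $\Gamma_{I_0}$-conjugates of $R(I)$ span $R$.}
\end{equation}

The main result of this section is

\begin{prop}\label{scalar}
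There is a constant $\lambda>0$ such that $\Psi=\lambda$ on all summands of $\fl$ of degree at least
three. If $\vp\in R(I)$ and $v$ is a top vector with parity disjoint from $I$, then $\vp\wedge v$ lies
in $\fm$ and $\Psi(\vp\wedge v)=\lambda\,\vp\wedge v$.
\end{prop}

\begin{proof}
\textsc{Step 1.} \emph{If $\vp\in R(I)$ and the top vector $v$ has parity $J$ disjoint from $I$, then
$\vp\wedge v\in\fl(I')$ for every large extension $I'$ of $I\cup J$.}

First let $\vp$ be a top vector with parity $J'\subset I$. By \eqref{words}, $\vp\wedge v$ is a
combination of brackets of at most $d$ elements of the $V_i$, and we may keep only those brackets that
are odd in $J\cup J'$. Since $\fl\subset\operatorname{End}R$ has degree at most $2\delta$, each of them
is supported on $J\cup J'$ by (T1). So it is unchanged by a permutation that moves its other indices
into $I'$. This proves the claim for top vectors. The set of $\vp$ for which it holds is invariant
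under $\gO(I)$. It is also invariant under $V_i$ for $i\in I$, because $[x,\vp\wedge v]=x\vp\wedge v$ for
$x\in V_i$ by \eqref{kill}.

\smallskip
\textsc{Step 2.} \emph{Let $\mu$ be an eigenvalue of $\Psi$ on the summands of degree at least three.
Then $\mu$ has an eigenvector $\psi\wedge v\ne0$, where $v$ is a top vector and $\psi$ is supported on a
bounded set disjoint from the parity of $v$.}

By (T2) there is an eigenvector $y$ of some degree $k\ge3$ whose parity $J_0$ has $k$ elements, and it
is a value of an equivariant $k$-linear map. Choose $\vp,\vp'$ of the form \eqref{span} with
$\operatorname{Re}\ip{y\vp,\vp'}\ne0$. This number is a value of an invariant multilinear form. Three
groups of its arguments belong to $y$ and to the two top vectors, and within each group the arguments
are orthonormal. So some pairing that joins no two arguments of one such group has a non-zero
coefficient in the form.

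Now insert a separate basis vector for each pair of this pairing, using the $e_j$ with $j\in J_0$ for the
pairs that meet $y$. Only this pairing contributes, so we obtain new vectors $\vp,\vp'$ with
$\operatorname{Re}\ip{y\vp,\vp'}\ne0$. Each $j\in J_0$ occurs in exactly one of them. Since $k\ge3$, one
of them, say $\vp$, lies in a space $R(I)$ such that $I$ misses two indices $i,j\in J_0$. As $y$ is
skew, $\psi=y\vp\neq0$ for either choice.

Take a top vector $v\neq0$ with new indices. By Step 1, $\vp\wedge v\in\fl(I')$ with $i,j\notin I'$.
Since $y\in\fm[\set{i,j}]$, Lemma \ref{commute} and \eqref{kill} show that
$[y,\vp\wedge v]=\psi\wedge v$ has eigenvalue $\mu$.

\smallskip
\textsc{Step 3.} \emph{There is only one such eigenvalue.}

Let $J$ be the parity of $v$, so that $\psi\wedge v\in\fm[J]$. By \eqref{conj} there are a set $I$
disjoint from $J$ and a vector $\vp\in R(I)$ with $\vp^*\psi=1$. Let $v'$ be any top vector with new
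indices. By Step 1, $v'\wedge\vp\in\fl(I')$ with $I'\cap J=\emptyset$, and
\[
[v'\wedge\vp,\ \psi\wedge v]=v'\wedge v .
\]
So $v'\wedge v$ has eigenvalue $\mu$ by Lemma \ref{commute}. Repeating the argument with $(v,v')$ in
place of $(\psi,v)$, we see that $v''\wedge v'$ has eigenvalue $\mu$ for any top vector $v''$ with new
indices. Given two eigenvalues, we can use the same non-zero $v'$ and $v''$ for both. Hence they are
equal.

\smallskip
Call this eigenvalue $\lambda$. The second assertion of the proposition holds if $\vp$ is a top vector,
since $\vp\wedge v$ then has degree $2\delta\ge4$. The set of $\vp$ for which it holds is invariant
under $\gO(I)$, and under $V_i$ for $i\in I$ by Lemma \ref{commute}.
\end{proof}

Let $\Phi_t=\Psi_t-\lambda$ on $\fm$ and $\Phi_t=0$ on $\bh$, and put
\[
\fs_t=\bh\oplus\im\Phi_t .
\]
This space is invariant under $\gH$ and $\Gamma$ and has degree at most two. Its part of degree two
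does not depend on $t$, and $\dot\Phi_t$ vanishes in degrees at least two. A homogeneous element whose
parity has three or more indices is orthogonal to $\fs_t$. The next lemma covers the one case in which
this remark will not be enough.

\begin{lem}\label{adapt}
Suppose that $\delta=2$, and let $I$ be a large extension of $\emptyset$. Let $\psi\in R$ be supported
on $I$ and have empty parity. Then for every set $J$ of two new indices of suitable colors there is
a unit top vector $v$ of parity $J$ such that $\psi\wedge v\perp\fs_t$ for all $t$.
\end{lem}

\begin{proof}
If $R$ contains the traceless symmetric square $\Sym^2_0$ of $\Real^p$ or $\Real^q$, take both indices
of $J$ of that color. Otherwise take any colors with $R[J]\ne0$. The element $\psi\wedge v$ has parity
$J$. So we have to show that $\operatorname{Re}\ip{yv,\psi}=0$ for all $y\in\fs_t$ of parity $J$. Such a
$y$ has degree two and is supported on $J$.

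By \eqref{conj}, some $\vp\in R(I)$ has the same $\Gamma$-invariant component as $\psi$. By Proposition
\ref{scalar}, $\operatorname{Re}\ip{yv,\vp}=0$ for every $v\in R[J]$. Since $yv$ is supported on $J$, we
may therefore replace $\psi$ by the $\Gamma_J$-average $\psi_0$ of $\psi-\vp$. This vector is fixed by
$\gO(J)\times\Gamma_J$ and has no $\Gamma$-invariant component. Among the non-trivial modules of degree
at most two, only $\Sym^2_0$ has such fixed vectors.

If $\psi_0=0$, any $v$ will do. Otherwise let $J=\set{i,j}$. Then $\psi_0$ is a multiple of the
traceless part of $e_i^2+e_j^2$ in one real submodule $T\cong\Sym^2_0$ of $R$. Take $v\in T$
proportional to $e_ie_j$. The compression of $y$ to $T$ is an element of $\Lambda^2T$ of degree two and
parity $J$. Now $\Lambda^2T$ is the sum of the orthogonal Lie algebra and a module of degree four. So the
compression is a multiple of the rotation $e_i\wedge e_j$, which annihilates $\psi_0$.
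\end{proof}

\section{Commuting pairs and a family of subalgebras}\label{seccommuting}

Let $\fs_t^1$ be the part of $\fs_t$ of degree one. It is the intersection of $\fs_t$ with the odd part
of $\fl$, and so it is $\gH$-invariant. In this section we prove

\begin{prop}\label{subalgebra}
The dimension of $\fs^1_t$ is constant on $(0,L)$, and in Case II on $(0,L]$. The algebra $\fq_t$
generated by $\fs_t^1$ is a proper semisimple subalgebra of $\fl$, and its part of degree one is
$\fs_t^1$.
\end{prop}

\subsection{Construction of commuting pairs}
Let $I_0$ be a set of at most four indices and let $I$ be a large extension of it. Put
$R_I=R^{\Gamma_I}$, a space of bounded dimension. Let $\fu_I$ be the space of skew-Hermitian operators on
$R$ that vanish on $R_I^\perp$. Its $\Gamma_{I_0}$-conjugates span all skew-Hermitian operators,
because any two of the vectors \eqref{span} can be moved into $R_I$ simultaneously. So every $y\in\fl$
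supported on $I_0$ is the $\Gamma_{I_0}$-average of an element of $\fu_I$. Let $\hat y$ be the one of
least norm.

The map $y\mapsto\hat y$ is linear and commutes with $\gO(I_0)\times\gO(I\setminus I_0)$. If $y$ has
non-empty parity, then $\hat y$ has the same parity. In particular it is traceless and lies in $\fl$.
By construction and by (T1), we then have
\begin{equation}\label{hat}
\begin{gathered}
\ip{\hat y,z}=\ip{y,z}\ \text{ for all $z$ supported on $I_0$},\\
\text{$\hat y-y$ has no component of degree at most two.}
\end{gathered}
\end{equation}

Consider the column vectors
\[
a=(1,1,1,0,0),\quad a'=\tfrac12(1,0,0,1,1),\quad b=(1,-1,0,-1,0),\quad b'=\tfrac12(1,0,-1,0,-1),
\]
and the symmetric matrices $A=aa'^{\,T}+a'a^T$ and $B=bb'^{\,T}+b'b^T$. Both have diagonal
$(1,0,0,0,0)$, and $AB=BA=0$.

Fix an orthonormal $\KK$-basis $\psi_k$ of $R_I$ consisting of homogeneous vectors. For each $k$ and
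$j=2,\dots,5$, choose a unit top vector $v_{kj}$, such that their parities $J_{kj}$ are disjoint from each
other and from $I$. Define isometries $\iota_j:R_I\to R$ by $\iota_1\psi_k=\psi_k$ and
$\iota_j\psi_k=v_{kj}$. Their images are mutually orthogonal.

Now let $y_1,y_2\in\fl$ be sums of homogeneous elements of non-empty parity supported on $I_0$. The
\emph{dilation} of $(y_1,y_2)$ is the pair
\[
\xi=\sum_{i,j}A_{ij}\,\iota_i\hat y_1\iota_j^*,\qquad \eta=\sum_{i,j}B_{ij}\,\iota_i\hat y_2\iota_j^* .
\]
It depends linearly on $(y_1,y_2)$, and $\xi\eta=\eta\xi=0$. We have
\begin{equation}\label{xi}
\xi=\hat y_1+\sum_{k}\sum_{j\ge2}A_{1j}\,(\hat y_1\psi_k)\wedge v_{kj}+\xi^\circ ,
\end{equation}
where $\xi^\circ$ is a sum of elements whose parities are unions of two of the sets $J_{kj}$. If $x\in\fl$
is supported on $I_0$ and has non-empty parity, then \eqref{kill} gives
\begin{equation}\label{xxi}
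[x,\xi]=[x,\hat y_1]+\sum_k\sum_{j\ge2}A_{1j}\,(x\hat y_1\psi_k)\wedge v_{kj}.
\end{equation}
The same formulas hold for $\eta$, with $B$ and $y_2$.

\begin{lem}\label{adapted}
Let $\mathcal T$ be a set of homogeneous operators on $R_I$. Assume that those whose parity has at most
two elements have pairwise distinct parities. Then the $v_{kj}$ can be chosen so that
$T\psi_k\wedge v_{kj}\perp\fs_t$ for all $T\in\mathcal T$ and all $k,j,t$.
\end{lem}

\begin{proof}
The parity of $T\psi_k\wedge v_{kj}$ has at least three elements, unless $\delta=2$ and $T$ has the same
parity as $\psi_k$. In that case this parity has at most two elements, so for each $k$ there is at most
one such $T$. Apply Lemma \ref{adapt} to $T\psi_k$.
\end{proof}

We then say that the dilation is \emph{adapted} to $\mathcal T$. Our sets $\mathcal T$ always contain
$\hat y$ for the homogeneous components $y$ of $y_1$ and $y_2$. By \eqref{hat} and \eqref{xi}, the
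differences $\xi-y_1$ and $\eta-y_2$ are then orthogonal to $\fs_t$ and are annihilated by
$\dot\Phi_t$. In particular, if $y_1,y_2\in\fm$, then $\xi,\eta$ is a commuting pair in $\fm$.

\subsection{The dimension of $\fs_t^1$}
Consider one isotypic component of degree one, say $\Real^p\otimes U\subset\fm$. On it $\Phi_t$ acts by a
symmetric operator on $U$, which we denote by the same letter. For $\zeta\in U$, let $(\xi,\eta)$ be the
dilation of $y_1=e_1\otimes\zeta$ and $y_2=e_2\otimes\zeta$, adapted to $\set{\hat y_1,\hat y_2}$. Then
\[
|\xi|,|\eta|\le C|\zeta|,\qquad \Phi\xi=e_1\otimes\Phi\zeta,\qquad\Phi\eta=e_2\otimes\Phi\zeta ,
\]
and the last term of \eqref{kappa} is $-\frac14\dot\Phi(\zeta,\zeta)^2$. On a compact subinterval of
$(0,L)$, the terms in the first line of \eqref{kappa} are at most $C|\zeta|^2|\Phi\zeta|^2$. So
$\kappa\ge0$ implies
\begin{equation}\label{gronwall}
|\dot\Phi_t(\zeta,\zeta)|\le C\,|\zeta|\,|\Phi_t\zeta| .
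\end{equation}

In Case II this estimate is uniform up to $t=L$. Indeed, $\fp^+$ is a trivial $\gamma$-module, so
$\Phi_t$ extends smoothly to $t=L$ on all non-trivial summands. By \eqref{xxi}, $\sigma$ and $\chi$ have no
$\Gamma$-invariant component. The invariant components of $\beta_\xi$ and $\beta_\eta$ are those of
$[\Phi y_1,\hat y_1]$ and $[\Phi y_2,\hat y_2]$. These agree, since the two elements are exchanged by the
transposition of $e_1$ and $e_2$. As $\Phi\ge-\lambda$, we get
$-\Phi(\beta_\xi,\beta_\eta)\le C|\beta_\xi||\beta_\eta|$ with a uniform constant.

The ordered eigenvalues $\mu(t)$ of $\Phi_t$ on $U$ are locally Lipschitz. Almost everywhere,
$\dot\mu=\dot\Phi(\zeta,\zeta)$ for a unit eigenvector $\zeta$ of $\mu$. Hence \eqref{gronwall} gives
$|\dot\mu|\le C|\mu|$, and each eigenvalue vanishes either everywhere or nowhere. This proves the first
assertion of Proposition \ref{subalgebra}. In particular $\fs_t^1$ depends continuously on $t$.

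\subsection{Brackets in $\fs_t$}
Fix $t\in(0,L)$ and drop it from the notation. Let $\pi$ be the orthogonal projection onto $\fs$.

\begin{lem}\label{bracket}
Let $x\in\fs$ have parity $\set j$, and let $y\in\fs$ be homogeneous and odd in an index $i\ne j$. Then
$[x,y]\in\fs$.
\end{lem}

\begin{proof}
This is clear for $y\in\bh$. So let $y=\Phi\theta$, where $\theta\in\im\Phi$ has the same parity as $y$.
Put
\[
z=[x,y]-\pi[x,y],\qquad\alpha=\pi[y,z].
\]
Then $\ip{\alpha,x}=\ip{z,[x,y]}=|z|^2$, and it suffices to show that $\alpha=0$. The vector $\alpha$ has
parity $\set j$, so it is supported on $\set j$ and lies in $\im\Phi$.

Let $i'$ be a new index of the same color as $i$, and denote the action of the transposition of $e_i$
and $e_{i'}$ by a prime. Let $I_0$ consist of $i'$, $j$ and the parity of $y$. Every element $x_1\in\fs$ of
parity $\set j$ is supported on $I_0$, and so is $[x_1,y]$. Therefore \eqref{hat} gives
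$\pi[y,\hat z]=\alpha$, and hence also $\pi[y',\hat z']=\alpha'=\alpha$. We now test two planes.

\smallskip
\textsc{The first plane.} Let $(\xi,\eta)$ be the dilation of $(z+\eps\theta,\ z'+\eps\theta')$, adapted to
\[
\set{\hat z,\ \hat\theta,\ \hat z',\ \hat\theta',\ y\hat z,\ y'\hat z,\ y\hat z'} .
\]
Lemma \ref{adapted} applies. The first four parities are distinct and contain $i$ or $i'$, the fifth
is $\set j$, and the last two are $\set{i,i',j}$. We have $\Phi\xi=\eps y$ and $\Phi\eta=\eps y'$. The
elements $[y',\hat z]$ and $[y,\hat z']$ have parity $\set{i,i',j}$ and so are orthogonal to $\fs$. By
\eqref{xxi},
\[
\sigma=O(\eps),\qquad \omega,\ \pi\sigma,\ \pi\chi=O(\eps^2),\qquad\pi\beta_\xi=\eps\alpha+O(\eps^2).
\]
Also $\beta_\eta=O(\eps)$, and the component of $\pi\beta_\eta$ of parity $\set j$ is
$\eps\alpha+O(\eps^2)$. Finally $\dot\Phi(\xi,\eta)=0$ by parity and
$\dot\Phi(\xi,\xi)=\dot\Phi(\eta,\eta)$ by symmetry, so the second line of \eqref{kappa} is
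non-positive. Thus $0\le\kappa\le-\eps^2\Phi(\alpha,\alpha)+O(\eps^3)$, and
\begin{equation}\label{first}
\Phi(\alpha,\alpha)\le0 .
\end{equation}

\smallskip
\textsc{The second plane.} Let $(\xi,\eta)$ be the dilation of $(z,\theta)$, adapted to
$\set{\hat z,\hat\theta,y\hat z}$. Now $\Phi\xi=0$ and $\Phi\eta=y$. So $\omega=\beta_\xi=0$ and
$\sigma=\chi=[\xi,y]$, with $\pi\sigma=-\alpha$ by \eqref{xxi}. In particular $\sigma$ has no component in
$\bh$. The parity of $z$ or of $\theta$ has at least two elements, so $\dot\Phi$ annihilates $\xi$ or
$\eta$. Hence \eqref{kappa} becomes
\[
0\le\kappa=\Phi(\alpha,\alpha)-\tfrac34\ip{\Psi^{-1}\Phi\alpha,\Phi\alpha}.
\]
Together with \eqref{first} this gives $\Phi\alpha=0$. Since $\alpha\in\im\Phi$, we have $\alpha=0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{subalgebra}]
By the argument for \eqref{words}, $\fq$ is spanned by brackets $w$ of at most $d$ homogeneous elements
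of $\fs^1$. Each of these elements carries one index.

Suppose first that some index $i$ occurs exactly once in $w$. By the Jacobi identity, $w$ is a combination
of brackets $[x_1,[x_2,\dots,[x_r,y]\dots]]$ in which $y$ is the element with index $i$. Repeated use of
Lemma \ref{bracket} shows that $w\in\fs$.

Now let $w$ be arbitrary. If $i$ does not occur in $w$ and $j\ne i$ has the same color, then the rotation
$e_i\wedge e_j\in\gamma$ maps $w$ to a sum of brackets in which $i$ occurs exactly once. So these rotations
annihilate the class of $w$ in $\fl/\fs$. They generate $\gamma$, and therefore
\[
\fq\subset\fs+\fl^\Gamma .
\]
Thus the part of $\fq$ of degree one is $\fs^1$, and $\fq$ has degree at most two. Since $\fl$ has
degree $2\delta\ge4$, the subalgebra $\fq$ is proper. Its center is an abelian subalgebra normalized by
$\gamma$, hence centralized by $\gamma$. So the center is orthogonal to $\fs^1+[\fq,\fq]=\fq$, and
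$\fq$ is semisimple.
\end{proof}

\section{Primitive actions with a singular orbit of large codimension}\label{secA}

\begin{proof}[Proof of Theorem \ref{main}]
We still assume $\delta\ge2$ and derive a contradiction. Let $\mathsf C\subset N(\gH)_0$ be the identity
component of the centralizer of $\gH$ in $\G$. It commutes with $\Gamma$ on $\fl$.

The semisimple subalgebras of $\fl$ form finitely many conjugacy classes, see \cite{Ri}, and each class
is a compact homogeneous space of $\G$. The fixed point set of $\gH$ in such a space is a finite union of
$\mathsf C$-orbits, since its tangent spaces are spanned by the action fields of the $\gH$-fixed vectors
in $\fg$. Every $\fq_t$ is normalized by $\gH$. So the $\fq_t$ lie in finitely many compact
$\mathsf C$-orbits.

By Proposition \ref{subalgebra}, a member of one of these orbits is generated by its part of degree one.
Hence these parts form finitely many disjoint compact $\mathsf C$-orbits in a Grassmannian. The
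continuous curve $\fs_t^1$ stays in one of them. So all $\fq_t$ belong to a single orbit. Let $\fq^-$ and
$\fq^+$ be limits in this orbit along sequences $t\to0$ and $t\to L$.

Let $x\in\fp_1^-$, let $\bar x$ be its projection to $\fl$, and let $\xi_t$ be the component of $\bar x$
orthogonal to $\fs_t^1$. Then $\Phi_t\xi_t=0$, and the Cauchy--Schwarz inequality gives
\[
|\xi_t|^4=\ip{\xi_t,x}^2\le\ip{P_t^{-1}\xi_t,\xi_t}\ip{P_tx,x}=\lambda|\xi_t|^2\ip{P_tx,x}.
\]
The Killing field of $x$ vanishes at $c(0)$, so $\xi_t\to0$ as $t\to0$. Thus $\fq^-$ contains the
projection of $\fp_1^-$, and hence that of $\fa^-$. It is also normalized by $\gH$, and therefore by $\K^-$.

In Case I the same argument shows that $\K^+$ normalizes $\fq^+$. In Case II, $\fq^+$ is generated by
$\fs^1_L$, which is the image of $\Phi_L$ on the odd part of $\fl$. The odd part is $\K^+$-invariant and
orthogonal to $\fk^+$, and $\Phi_L$ commutes with $\K^+$ on it. So again $\K^+$ normalizes $\fq^+$.

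We have $\fq^-=\Ad(a)\fq^+$ for some $a\in\mathsf C$. Then $\K^-$ and $a\K^+a^{-1}$ both normalize $\fq^-$.
This algebra is non-zero, because $\fa^-$ or $\fa^+$ has non-zero projection to $\fl$, and it is a proper
subalgebra of the simple algebra $\fl$. So its normalizer is a proper closed subgroup of $\G$, which
contradicts Lemma \ref{prim}(1).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{prim}(2), $\fg$ has length at most $s+4$ as an $\gH_0$-module. By Lemma \ref{prim}(3), we
have $l_-\ge l_0(s+4)$ as soon as $\dim M$ is large enough. Now apply Theorem \ref{main} to the simple
ideals of $\fg$.
\end{proof}

\section{Classification for orthogonal slice representations}\label{secB}

The manifolds in Table \ref{table} have normal homogeneous metrics that are invariant under the given
actions. So we only have to prove the converse in Theorem B.

Put $p=l_--1$ and $q=l_+-1$. Then $\fa^-=\lso(p+1)$ and $\fa^+=\lso(q+1)$. By Lemma \ref{prim}(2), there
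are two possibilities:
\begin{enumerate}
\item[(a)] $\fh=\lso(p)\oplus\lso(q)$, with $\fk^-=\fa^-\oplus\lso(q)$ and $\fk^+=\lso(p)\oplus\fa^+$;
\item[(b)] $p=q$ and $\fh=\lso(p)$, with $\fk^\pm=\fa^\pm$.
\end{enumerate}
The algebra generated by $\fa^-$ and $\fa^+$ is semisimple and contains $\fk^\pm$, so it equals $\fg$ by
primitivity. We may take $\G$ simply connected. The isotropy groups are connected, so the diagram is
determined by its Lie algebras. Every simple ideal $\fl$ of $\fg$ contains a copy of $\fa^-$ or $\fa^+$ and
is therefore classical. Let $R$ be its defining representation, over $\KK$.

\begin{lem}\label{indec}
There are no non-zero proper $\KK$-subspaces $R^-,R^+\subset R$ which are invariant under $\fk^-$ and
$\fk^+$ respectively and are isomorphic as $\fh$-modules.
\end{lem}

\begin{proof}
The identity component of the centralizer of $\fh$ in the isometry group of $R$ acts transitively on the
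submodules of a given isomorphism type, since these form a product of Grassmannians. If $\KK=\Cpx$, we can
adjust the determinant by a scalar. So for some $a\in N(\gH)_0$, the groups $\K^-$ and $a\K^+a^{-1}$ both
preserve $R^-$. This contradicts Lemma \ref{prim}(1).
\end{proof}

\begin{lem}\label{length}
Under either hypothesis of Theorem B, the length of $\fl$ as an $\gH$-module is bounded in terms of $d$.
\end{lem}

\begin{proof}
If $s\le d$, the length is at most $d+4$. Suppose that $\dim M\le l_+^d$. Then
$\dim R\le\dim\G\le l_+^{3d}$. An irreducible representation of $\lso(m)$ with half-integral weights has
dimension at least $2^{\lfloor m/2\rfloor-1}$. One with integral weights and $|\nu|>k+1$ for its highest
weight $\nu$ has at least $\binom{\lfloor m/2\rfloor}{k}$ weights, if $k$ is small compared with $m$. Taking
$k=3d+1$, we see that for large $l_+$ the module $R$ is a tensor module of bounded degree for both
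$\fk^-$ and $\fk^+$.

The irreducible modules of bounded degree are labelled by a finite set that does not depend on $p$ and
$q$, and neither do the branching rules to $\fh$. So the pairs consisting of a $\fk^-$-module and a
$\fk^+$-module of bounded degree with isomorphic restrictions to $\fh$ correspond to the non-negative
integer solutions of a fixed finite system of homogeneous linear equations. By Gordan's lemma only
finitely many solutions are indecomposable. By Lemma \ref{indec}, $R$ gives one of them. Hence $R$ has
bounded degree and length, and so does $\fl\subset\operatorname{End}R$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{length}, Theorem \ref{main} applies to every simple ideal $\fl$ if $l(d)$ is large enough.

\textsc{Case} (a). As an $\fh$-module, $R$ consists of $u$ copies of $\KK^p$, $u'$ copies of $\KK^q$ and $m$
trivial summands. Under $\fk^-$ it consists of $u$ copies of $\KK^{p+1}$, $u'$ copies of $\KK^q$ and $m-u$
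trivial summands, and similarly under $\fk^+$. Thus $m\ge u,u'$, and Lemma \ref{indec} forces $m=1$. So
$(u,u')$ is $(1,0)$, $(0,1)$ or $(1,1)$.

The centralizer of $\fh$ acts by a unit scalar on each of the $\fh$-summands. With these scalars we can
move the images of $\fk^-$ and $\fk^+$ to standard position inside one real orthogonal algebra. If
$\KK\ne\Real$, the unit scalars form a connected group, and we get a contradiction to Lemma
\ref{prim}(1). Hence $\KK=\Real$, and $\fl$ is one of
\[
\lso(p+1),\qquad\lso(q+1),\qquad\lso(p+q+1),
\]
according to the three values of $(u,u')$. In each of the three types, the pair of homomorphisms
$\fk^\pm\to\fl$ is unique up to an automorphism of $\fl$.

No type occurs twice. Otherwise the projections of $\fk^\pm$ to the sum of the two ideals would lie in the
graph of an isomorphism. Since $\fa^-$ and $\fa^+$ embed in $\fg$, either the third type occurs or the first
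two both occur. These possibilities are the diagrams of examples 3--6 in Table \ref{table}.

\textsc{Case} (b). In the same way $R=\Real^{p+1}$ and $\fl=\lso(p+1)$. The projections of $\fa^\pm$ to $\fl$
define an isomorphism $\fa^+\to\fa^-$ which is the identity on $\fh$. There are exactly two such
isomorphisms, and as before each occurs for at most one ideal. One ideal gives example 1, and two ideals
give example 2.
\end{proof}

\begin{proof}[Proof of Corollary C]
A connected group that acts effectively and transitively on a sphere of even dimension greater than six is
the special orthogonal group. So Theorem B applies with any integer $d\ge1/\eps$.
\end{proof}

\begin{proof}[Proof of Corollary D]
The modules $\mathcal H_j$ are inequivalent and of real type, so $N(\gH)_0=\gH$. For large $p$, the group
$\SO(p+1)$ is a maximal connected subgroup of $\SO(R_k)$ by Dynkin's theorem \cite{Dy}. If $\tau$
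normalizes it, then $\tau$ induces an automorphism that fixes $\SO(p)$ pointwise. This is the identity or
conjugation by $\operatorname{diag}(-1,\dots,-1,1)$, and Schur's lemma gives $\tau_j=\pm1$ or
$\tau_j=\pm(-1)^j$. For all other $\tau$ the groups $\K^\pm$ therefore generate $\G$, and $M_{k,\tau,p}$ is
primitive. Its dimension is at most $(p+1)^{2k}$, and it does not appear in Table \ref{table}. Now apply
Theorem B with $d=2k$.
\end{proof}

\end{document}
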